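\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\slo}{\mathrm{sl}_1}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nrd}{\mathrm{Nrd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

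\begin{document}

\title{Chromatic Picard groups at heights divisible by $p-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $p$ is odd and $p-1$ divides $n$, then the Picard group of the $E(n)$-local category contains an exotic cyclic subgroup of order $p^{1+v_p(n)}$.
\end{abstract}

\maketitle

\section{Introduction}

The Picard group of a symmetric monoidal $\infty$-category consists of its tensor-invertible objects, taken up to equivalence. The basic chromatic examples are the categories of $E(n)$-local and of $K(n)$-local spectra at a prime $p$. In either one, an invertible spectrum is called \emph{exotic} if it is not the unit, but has the same $E$-homology as the unit, operations included.

For $2p-2>n^2+n$ there are no exotic spectra, and both groups are known. Hovey and Sadofsky proved that $\Pic(\Sp_{E(n)})\simeq\Z$ \cite{HS}. Pstr\k{a}gowski identified $\Pic(\Sp_{K(n)})$ with the group of invertible Morava modules \cite{Pst}, and the latter was computed by Barthel, Schlank, Stapleton and Weinstein \cite{BSSW}.

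Much less is known once the height is large compared to the prime. At $p=2$, Heard, Li and Shi found exotic $K(n)$-local spectra at all heights, using Real orientations \cite{HLS}. The $E(n)$-local problem is more rigid, since a $K(n)$-local candidate must also be glued to all of the lower heights. The classical results are
\[
\Pic(\Sp_{E(1)})\simeq\Z\oplus\Z/2\ \text{ at } p=2,\qquad
\Pic(\Sp_{E(2)})\simeq\Z\oplus(\Z/3)^{2}\ \text{ at } p=3
\]
of \cite{HS} and \cite{GHMR}, and both rest on detailed calculations at the height in question. To our knowledge, the literature contains no exotic $E(n)$-local spectrum at an odd prime and a height above $p-1$.

We construct such spectra at every odd prime and at every height for which the Morava stabilizer group has $p$-torsion.

\begin{theorem}[\ref{thm:main}]\label{thm:intro}
Let $p$ be odd and let $n$ be a positive multiple of $p-1$. Then $\Pic(\Sp_{E(n)})$ contains a cyclic subgroup of order $p^{1+v_p(n)}$, all of whose elements $X$ satisfy $E(n)_*X\simeq E(n)_*$ as comodules and $L_{n-1}X\simeq L_{n-1}S^0$.
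\end{theorem}

Thus, at any fixed odd prime, the conclusion of Hovey and Sadofsky fails at infinitely many heights, the tower of groups $\Pic(\Sp_{E(n)})$ never stabilizes, and the torsion in these groups has unbounded exponent. The order in the theorem is that of the $p$-primary image of $J$ in degree $2n-1$.

The spectra are twists of the sphere by higher roots of unity. Twists of $E$-theory of this kind go back to Sati and Westerland \cite{SW}, and we use the roots of unity of Carmeli, Schlank and Yanovski \cite{CSY}. They attach an invertible spectrum to each class in $H^{n+1}(\G_n,\Q_p/\Z_p(\chi))$, where $\chi$ is the inverse of the determinant. The gluing problem disappears, because $K(\Z/p^r,n)$ is $E(n-1)$-acyclic.

We obtain a cohomology class from the Euler class of a punctured Banach--Colmez space. That this space is a mod $p$ homology sphere is a discovery of Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite{BMR}, on whose work we rely throughout. We detect the class at height $n-1$, where its non-vanishing comes down to a congruence for the Bernoulli distribution.

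The main difficulty is to show that the resulting spectrum is not the sphere, as we have no access to the relevant Adams--Novikov differentials. Here we pass to height $n+1$. A trivialization would place our class in the image of a Galois-equivariant homomorphism from a $W(\overline{\F}_p)$-module to a finite group, and Lang's trick shows that it is then zero.

We do not determine the whole Picard group. The limits of the method are discussed in Remark \ref{rem:limits}.

\section{Chromatic Picard groups at heights divisible by $p-1$}

We fix an odd prime $p$ and a positive multiple $n$ of $p-1$, and put $\nu=1+v_p(n)$ and $k=\overline{\F}_p$. By a ring spectrum we mean a $p$-local $\mathbb{E}_\infty$-ring. We write $M_h$ for the fibre of $L_h\to L_{h-1}$, $\hom$ for mapping spectra, and $C(-,-)$ for continuous functions. Cohomology of topological groups is continuous.

Let $H_h$ be the Honda formal group of height $h$, let $D_h$ be its division algebra, and let $\bS_h=\cO_{D_h}^\times$. The Morava stabilizer group $\G_h=\bS_h\rtimes\mathrm{Gal}(k/\F_p)$ is the profinite completion of $D_h^\times$, with the Frobenius endomorphism corresponding to the generator of the Galois group. We define characters with values in $\Z_p^\times$ by
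\[
\delta_h(d)=\Nrd(d)\,|\Nrd(d)|_p,\qquad \chi_h=\delta_h^{-1},\qquad \chi=\chi_n.
\]
If $A$ is a perfect $\F_p$-algebra and $H$ is a formal group of height $h$ over $A$, then $E(A,H)$ denotes the Lubin--Tate spectrum \cite[\S5]{Lur}. We put $E=E(k,H_n)$.

The space of maps $\Sigma^h\Z/p^r\to\gl E(k,H_h)$ is discrete. Its points, the higher roots of unity, form the group $\Hom(\Lambda^hH_h[p^r],\G_m)$ \cite{RW}, \cite{HL}. As a $\G_h$-module this is $\Z/p^r(\chi_h)$: an automorphism acts through the inverse of its determinant, and the Frobenius acts by $(-1)^{h-1}$; compare \cite[5.8]{CSY}.

We abbreviate $L=L_{n+1}$. For a ring spectrum $B$ we put $\slo B=\tau_{\geq1}\gl B$, and define its \emph{discrepancy spectrum} as
\[
dB=\fib(\slo B\to L\,\slo B).
\]
Its homotopy groups are $p$-power torsion. Since $\Z/p$ is $L$-acyclic, $\hom(\Z/p,dB)\simeq\hom(\Z/p,\slo B)$. We will need the following three results.

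\begin{theorem}[{\cite[4.11]{AHR}}]\label{thm:AHR}
If $B$ is $E(h)$-local with $1\leq h\leq n+1$, then $\pi_i\,dB=0$ for $i>h$.
\end{theorem}

The source states this with $L_h$ in place of $L$. The two agree on $\slo B$, which has the same $K(t)$-localizations as $B$ for $t\geq1$ by the Bousfield--Kuhn theorem \cite{Kuh}.

\begin{theorem}[{\cite[8.14]{BSY}}]\label{thm:BSY}
If $\Omega$ is an algebraically closed field of characteristic $p$, then the connective cover of $\hom(\Z/p,\mathrm{pic})$ is $\Sigma^{h+1}\Z/p$, where $\mathrm{pic}$ is the Picard spectrum of $K(h)$-local $E(\Omega,H_h)$-modules.
\end{theorem}

Let $\Gamma=\bS_n\times\bS_{n+1}$, and let $\bS^1_{n+1}\subset\bS_{n+1}$ be the kernel of the reduced norm, so that $\Gamma/\bS^1_{n+1}=\bS_n\times\Z_p^\times$. Let $k_0\subset k$ be the field with $p^{n(n+1)}$ elements, and let $\sigma$ be the Frobenius of $k/k_0$.

\begin{theorem}[\cite{BMR}]\label{thm:BMR}
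There is a complete, perfect valued field $K$ over $k$, with a continuous $k$-linear action of $\Gamma$ and a commuting semilinear action of $\sigma$, such that:
\begin{enumerate}
\item $H^i(\bS^1_{n+1},K)$ is $k$ for $i=0$, is one-dimensional for $i=n+1$, and vanishes otherwise;
\item there is a $\sigma$-equivariant map of cosimplicial ring spectra
\[
E(C(\bS_{n+1}^\bullet,k),H_{n+1})\to E(C(\Gamma^\bullet,K),H_n).
\]
Here the cosimplicial structures come from the actions of $\bS_{n+1}$ on $(k,H_{n+1})$ and of $\Gamma$ on $(K,H_n)$, where $\Gamma$ acts on $H_n$ through $\bS_n$.
\end{enumerate}
\end{theorem}

In the notation of \cite{BMR}, take $h=n+1$ and $K=\widehat L$. Then (1) is their Theorem D. Part (2) is their equivariant map of solid ring spectra $E_h\to\mathbb B\to\widehat{\mathbb B}$, evaluated on the profinite sets $\Gamma^s$ by means of their Theorem E.

We also record a standard consequence of the Bousfield--Kuhn theorem.

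\begin{lemma}\label{lem:BK}
Let $M$ be a monochromatic spectrum of height $h\leq n+1$, and let $F$ be a spectrum with torsion homotopy groups. A pointed equivalence $\Omega^\infty\tau_{\geq a}F\simeq\Omega^\infty\tau_{\geq a}M$ naturally induces an equivalence $LF\simeq M$.
\end{lemma}

\begin{proof}
Both spectra are rationally trivial, and the Bousfield--Kuhn functors identify their $K(t)$-localizations for $t\geq1$. So $LF$ is monochromatic of height $h$, and such a spectrum is determined by its $K(h)$-localization.
\end{proof}

\subsection{Twisting the sphere}

Let $\Lambda=\Z/p^r(\chi)$. Let $U\subset\G_n$ be an open normal subgroup acting trivially on $\Lambda$, with quotient $Q$. Then $E_Q=E^{hU}$ is a $K(n)$-local $Q$-Galois extension of the sphere \cite{DH}. It contains the $p^r$-th higher roots of unity, which give a $Q$-equivariant map $\Sigma^n\Lambda\to\gl E_Q$. We write $BSL_1(B)=\Omega^\infty\Sigma\,\slo B$.

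\begin{prop}\label{prop:twist}
There is a homomorphism $y\mapsto X_y$ from $H^{n+1}(Q,\Lambda)$ to $\Pic(\Sp_{E(n)})$ such that $L_{n-1}X_y\simeq L_{n-1}S^0$ and $E(n)_*X_y\simeq E(n)_*$ as comodules. Moreover, for complex orientable ring spectra $B$ there are points
\[
c_B(y)\in\Omega^\infty\Sigma\,\tau_{\geq0}\,d(L_nB),
\]
natural in $B$, whose images in $BSL_1(L_nB)$ classify the modules $B\otimes X_y$.
\end{prop}

\begin{proof}
For any ring spectrum $B$, put
\[
\cF(B)=\tau_{\geq n}\fib(\gl L_nB\to\gl L_{n-1}B),\qquad
\cD(B)=\fib(\cF(B)\to\tau_{\geq n}L\cF(B)).
\]
Translation by $1$ identifies $\Omega^\infty\cF(B)$ with $\Omega^\infty\tau_{\geq n}M_nB$. Hence $L\cF(B)\simeq M_nB$ by Lemma \ref{lem:BK}, and both functors depend only on $L_{K(n)}B$. The spectrum $\cD(B)$ is connective and maps naturally to $\tau_{\geq0}d(L_nB)$.

The space of maps $\Sigma^n\Lambda\to\gl L_{n-1}E_Q$ is contractible, because $K(\Lambda,n)$ is $E(n-1)$-acyclic \cite{RW}. So is the space of maps $\Sigma^n\Lambda\to L\cF(E_Q)$. The roots of unity therefore lift uniquely to a $Q$-equivariant map $\Sigma^n\Lambda\to\cD(E_Q)$, and a cocycle representing $y$ gives a point of $\Omega^\infty\Sigma\,\cD(E_Q)^{hQ}$.

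The image of this point in $\Omega^\infty\Sigma\,\cF(E_Q)^{hQ}$ is a free $E_Q$-module $E_Q^y$ of rank one with a semilinear $Q$-action, together with an equivariant trivialization of $L_{n-1}E^y_Q$. Using the trivialization, we define
\begin{equation}\label{eq:X}
X_y=(E^y_Q)^{hQ}\times_{(L_{n-1}E_Q)^{hQ}}L_{n-1}S^0.
\end{equation}
The extension $E_Q$ is descendable \cite[\S10]{Mat}. Thus $(E_Q^y)^{hQ}$ is $K(n)$-locally invertible, and the totalization tower computing it is pro-constant, so that it is preserved by any exact functor. It follows that $L_{K(n)}X_y\simeq(E^y_Q)^{hQ}$ and $L_{n-1}X_y\simeq L_{n-1}S^0$. The evident pairing $X_y\otimes X_{y'}\to X_{y+y'}$ is an equivalence after both of these localizations, hence an equivalence. As $X_0\simeq L_nS^0$, we get the homomorphism.

Now let $B$ be complex orientable. We claim that $\pi_*M_n(B\otimes E_Q)$ has no higher $Q$-cohomology and that its invariants are $\pi_*M_nB$. The map $B_*\to E_*B$ is flat, and faithfully so on $I_n$-power torsion modules on which $v_n$ acts invertibly. So the claim can be checked after tensoring with $E$, where it follows from $L_{K(n)}(E\otimes E_Q)\simeq C(Q,E)$. We deduce that
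\[
\cF(B)\simeq\cF(B\otimes E_Q)^{hQ},\qquad \cD(B)\simeq\cD(B\otimes E_Q)^{hQ}.
\]
Hence $y$ gives a natural point of $\Omega^\infty\Sigma\,\cD(B)$, and we let $c_B(y)$ be its image.

This point classifies an $L_nB$-module $N$ with a trivialization of $L_{n-1}N$, and $N\otimes E_Q\simeq B\otimes E^y_Q$ compatibly with the actions and the trivializations. Tensoring \eqref{eq:X} with $B$ therefore gives the fracture square of $N$, so $N\simeq B\otimes X_y$.

Finally, $BSL_1$ is simply connected, so we obtain a generator of $\pi_0(B\otimes X_y)$ natural in $B$. Taking $B=MU_{(p)}$ and $B=MU_{(p)}\otimes MU$ shows that $MU_*X_y\simeq MU_*L_nS^0$ as comodules. The statement about $E(n)_*X_y$ follows by Landweber exactness.
\end{proof}

To compare trivializations in $BGL_1$ and in $BSL_1$, we need a rough bound on the degrees of primitives.

\begin{lemma}\label{lem:prim}
The comodule $BP_*/(p^\infty,\dots,v_n^\infty)$ has no non-zero primitives in degree $n$.
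\end{lemma}

\begin{proof}
Put $N=n+1$ and $v_0=p$. Filter by powers of $(v_0,v_1,\dots)$ and pass to the leading term. We get a primitive $x\neq0$ of degree $n$ in the $\F_p$-span of the monomials
\[
v_0^{-a_0}\cdots v_n^{-a_n}v^S,\qquad a_i\geq1,
\]
where $v^S$ is a monomial of length $|S|$ in $v_N,v_{N+1},\dots$. The coaction is now given by $v_m\mapsto\sum_lv_lt_{m-l}^{p^l}$.

Suppose that $x$ is any such primitive of non-negative degree, and that it is killed by $v_0,\dots,v_{j-1}$, where $1\leq j\leq n$. Each of its monomials has $S\neq0$, for reasons of degree. We claim that each of them satisfies $a_j\leq\frac53|S|$.

Set $t_i=0$ for $0<i<N-j$. Then the coaction fixes $v_j,\dots,v_n$. Give $v_j$ weight $1$, give $v_{j+1},\dots,v_n$ weight $0$, give $v_m$ weight $\frac53$ for $m\geq N$, and give the remaining $t_i$ with $i>0$ weight $\frac23p^{-j}$. As $\frac23p>\frac53$, the part $x'=\sum x'_Sv^S$ of $x$ of least weight is invariant under the substitution $v_m\mapsto v_m+v_jt_{m-j}^{p^j}$ for $m\geq N$. Setting these $v_m$ to zero gives $v_j^{|S|}x'_S=0$ for all $S$. So the least weight is positive, which proves the claim.

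Now, for $j=0,\dots,n$ in turn, replace $x$ by its last non-zero multiple by a power of $v_j$. This is again primitive. A monomial which survives to the end had the largest value of $a_j$ at each step, so it comes from a monomial of the original $x$ with $a_j\leq\frac53|S|$ for all $1\leq j\leq n$. Hence
\[
\frac n2\geq|S|\Big(p^N-1-\frac53\sum_{j=1}^n(p^j-1)\Big)\geq\frac{p^N-1}{6},
\]
which is false.
\end{proof}

\begin{prop}\label{prop:null}
If $X_y\simeq L_nS^0$, then the image of $c_B(y)$ in $BSL_1(L_nB)$ admits a nullhomotopy which is natural in the complex orientable ring spectrum $B$.
\end{prop}

\begin{proof}
The equivalence gives a natural nullhomotopy in $BGL_1(L_nB)$. The obstruction to lifting it is a natural unit $f_B\in\pi_0L_nB$. By naturality, $f_{MU_{(p)}}$ is primitive. The group $\pi_0L_nMU$ is an extension of the degree $n$ part of $MU_*/(p^\infty,\dots,v_n^\infty)$ by $\Z_{(p)}$ \cite[6.2]{Rav}, so this unit lies in $\Z_{(p)}$ by Lemma \ref{lem:prim}. After rescaling the equivalence, it equals $1$. Then $f_{B\otimes MU}=1$ for all $B$, and so $f_B=1$, because $L_nB\to L_nB\otimes MU$ is split injective.
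\end{proof}

\subsection{Discrepancy spectra of Lubin--Tate theories}

We now extend Theorem \ref{thm:BSY} from fields to perfect rings. All sheaves in this subsection are for the fpqc topology on perfect rings, with the usual cardinality bound.

\begin{lemma}\label{lem:sheaf}
The functor $A\mapsto\hom(\Z/p,\slo E(A,H_h))$ on perfect $k$-algebras is a hypercomplete sheaf. In degrees $\geq-1$, its only non-zero homotopy sheaf is the constant sheaf $\F_p(\chi_h)$ in degree $h$.
\end{lemma}

\begin{proof}
Perfect commutative affine group schemes over $k$ form an abelian subcategory of abelian sheaves, closed under extensions and countable products. Evaluation at an algebraically closed field $\Omega$ is exact on this subcategory \cite{Ser}.

Call a hypercomplete sheaf of spectra $X$ \emph{good} if its homotopy sheaves are group schemes of this kind and $\pi_i(X(\Omega))\simeq(\pi_iX)(\Omega)$ for all $i$ and $\Omega$. Good sheaves are closed under shifts, fibres and countable products, hence also under sequential limits.

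Our functor is good. Indeed, by the Postnikov tower it is a sequential limit of iterated extensions of shifts of the functors
\[
A\mapsto\hom(\Z/p,\,W(A)[[u_1,\dots,u_{h-1}]]).
\]
The homotopy groups of these are finite sums of copies of $A[[u_1,\dots,u_{h-1}]]$, which is representable and has no higher cohomology.

Since $p$ is odd, $\pi_0E(\Omega,H_h)$ has no non-trivial $p$-th roots of unity. So the map $\slo\to\Sigma^{-1}\mathrm{pic}$ induces on $\pi_i\hom(\Z/p,-)$ a bijection for $i\geq0$ and an injection for $i=-1$. By Theorem \ref{thm:BSY}, the homotopy sheaves in degrees $\geq-1$ have the asserted points over every $\Omega$. As they are reduced, they are the asserted constant sheaves.
\end{proof}

Let $\dd$ be the sheafification of the presheaf $(A,H)\mapsto\tau_{\geq0}\,dE(A,H)$ on perfect rings equipped with a formal group of height $n$. Note also that the central subgroup $\mu_{p-1}\subset\Z_p^\times$ acts naturally on each $E(A,H)$.

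\begin{prop}\label{prop:disc}\leavevmode
\begin{enumerate}
\item The homotopy sheaves of $\dd$ are associated with discrete $\G_n$-modules. We have $\pi_n\dd=\Q_p/\Z_p(\chi)$ and $\pi_i\dd=0$ for $i>n$. For $0\leq i<n$, $\pi_i\dd$ is a finite $p$-group on which $\G_n$ acts through the scalar $\chi$.
\item If $A$ is a perfect $k$-algebra and $R=E(A,H_{n+1})^{h\mu_{p-1}}$, then $\pi_i\,dR=0$ for $i\geq-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a bounded above spectrum, or sheaf of spectra, with $p$-power torsion homotopy. If $\pi_i\hom(\Z/p,X)=0$ for $i\geq j$, then $\pi_iX=0$ for $i\geq j$, as one sees by looking at the top homotopy group. By Theorem \ref{thm:AHR}, this observation applies to discrepancy spectra.

(1) The roots of unity give $\pi_n\,dE=\Q_p/\Z_p(\chi)$, and so a map $dE\to\Sigma^nI$ to the $p$-local Brown--Comenetz dual of the sphere. By Lemma \ref{lem:sheaf} and the observation, this map is bijective on $\pi_i$ for $i\geq0$; this identification is due to Barthel, Carmeli, Schlank and Yanovski \cite{BCSY}. Maps into $\Sigma^nI$ are determined by their effect on $\pi_n$, so $\G_n$ acts by the same scalar on all of these groups.

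Locally we have $H\simeq H_n$ over a $k$-algebra, and so a map to $\dd$ from the constant sheaf on $\tau_{\geq0}dE$. It is an equivalence, by Lemma \ref{lem:sheaf} and the observation applied to the cofibre of the untruncated map.

(2) An element $z\in\mu_{p-1}$ acts on $\F_p(\chi_{n+1})$ by $z^{-n-1}=z^{-1}$, which is a non-trivial character. By Lemma \ref{lem:sheaf}, the $\mu_{p-1}$-invariant summand of the sheaf considered there is $(-2)$-truncated. Its value on $A$ is $\hom(\Z/p,dR)$, and the observation applies.
\end{proof}

By (1), $\dd$ comes from a sheaf on the classifying topos of $\G_n$. We may therefore form $\dd^{h\bS_n}$, and pull $\dd$ back to any stack carrying an $\bS_n$-torsor. One such stack is presented by the cosimplicial ring $A^\bullet=C(\Gamma^\bullet,K)$ of Theorem \ref{thm:BMR}. We denote it by $\cY$, so that $R\Gamma(\cY,-)=\Tot R\Gamma(A^\bullet,-)$, and we put
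\[
\Theta=\pi_{-1}R\Gamma(\cY,\dd).
\]

\begin{lemma}\label{lem:Theta}
The map $\pi_{-1}\dd^{h\bS_n}\to\Theta$ is injective, and the $p^j$-torsion subgroup of $\Theta$ is finite for every $j$.
\end{lemma}

\begin{proof}
Let $N$ be a finite $\bS_n$-module of $p$-power order. We claim that the cofibre of
\[
R\Gamma(\bS_n\times\Z_p^\times,N)\to R\Gamma(\cY,N)
\]
has no cohomology below degree $n+1$, and has finite cohomology in degree $n+1$.

We may assume that $pN=0$. By Artin--Schreier theory, the cofibre is then the fibre of $\mathrm{Frob}-1$ on the cofibre of
\[
R\Gamma(\bS_n\times\Z_p^\times,k\otimes N)\to R\Gamma(\Gamma,K\otimes N).
\]
By Theorem \ref{thm:BMR}(1) and the Hochschild--Serre spectral sequence, this last cofibre begins in degree $n+1$ with a finite-dimensional $k$-vector space. (The spectral sequence is available because the $\bS^1_{n+1}$-cochains are Polish groups with countable cohomology, so that the differentials are strict.) The Frobenius has finitely many fixed points on that vector space, which proves the claim.

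Since $\dd$ is $n$-truncated, the cofibre of $\dd^{h(\bS_n\times\Z_p^\times)}\to R\Gamma(\cY,\dd)$ has no homotopy in degrees $\geq0$. The source has $\dd^{h\bS_n}$ as a retract, and injectivity follows. Lastly, $\Theta$ is built from subquotients of the groups $H^{i+1}(\cY,\pi_i\dd)$ for $0\leq i\leq n$, and these are cofinitely generated by the claim.
\end{proof}

\subsection{A class in the cohomology of the stabilizer group}

Let $\mathbb C_p$ be a completed algebraic closure of $\Q_p$. We work with v-stacks over $\mathrm{Spd}\,\mathbb C_p$, and refer to \cite{FS} for vector bundles on the Fargues--Fontaine curve. Let $\cE_h$ be the bundle of rank $h$ and degree one covariantly associated with $H_h$, so that $\mathrm{Aut}(\cE_h)=D_h^\times$. Consider the punctured Banach--Colmez space
\[
Y_h=\Ext^1(\cE_h,\cO)\smallsetminus\{0\}.
\]

The following is an integral version of \cite[Theorem F]{BMR}, and it uses the same presentation of $Y_h$. We include a proof because we need to know the character exactly.

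\begin{lemma}\label{lem:sphere}
Let $\pi\colon Y_h\to\mathrm{Spd}\,\mathbb C_p$ be the projection. Then $R^q\pi_*\Z/p^r$ is $\Z/p^r$ for $q=0$, is $\Z/p^r(\delta_h)$ for $q=h+1$, and vanishes otherwise.
\end{lemma}

\begin{proof}
Let $F\subset D_h$ be a maximal subfield, and embed it in $\mathbb C_p$. Then $\cE_h^\vee$ is the pushforward of $\cO(-1)$ from the curve for $F$. The sequence $0\to\cO(-1)\to\cO\to\mathbb C_p\to0$ on that curve gives
\[
Y_h\simeq(\mathbb A^1\smallsetminus F)/F,
\]
with $d\in F^\times$ acting as multiplication by $d^{-1}$.

Let $\Omega_i$ be the affinoid where $|z|\leq|p|^{-i}$ and $|z-a|\geq|p|^i$ for all $a\in F$. Let $T_i'\subset T_i\subset F$ be the lattices defined by $|a|<|p|^i$ and by $|a|\leq|p|^{-i}$, respectively. Then $Y_h$ is the increasing union of the quasi-compact open subspaces $\Omega_i/T_i$.

The cohomology of $\Omega_i$ is computed as for the Drinfeld half-plane \cite{Dri}. It vanishes above degree one, and $H^1$ is given by Kummer theory. A unit on $\Omega_i$ is the product of a constant, of powers of the functions $z-a$ for $a\in T_i/T_i'$, and of a function $1+f$ with $|f|<1$. By the Mittag-Leffler decomposition, $f$ is constant modulo $p^{r+2}$ on $\Omega_{i-r-2}$, so that $1+f$ is a $p^r$-th power there. Thus the pro-system $H^1(\Omega_i,\Z/p^r)$ is equivariantly isomorphic to $\Z/p^r[T_i/T_i']$.

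Now take $T_i$-cohomology. From $H^0$ we get the groups $H^q(T_i,\Z/p^r)$ with the restriction maps, which are pro-zero for $q>0$. From $H^1$, by Shapiro's lemma, we get the groups $H^q(T_i',\Z/p^r)$ with the corestriction maps. These are pro-zero for $q<h$ and pro-constant for $q=h$.

On the resulting group $\varprojlim\Hom(\Lambda^hT_i',\Z/p^r)$, an element $d\in F^\times$ acts by the unit part of its norm, which is $\delta_h(d)$. Every element of $D_h^\times$ lies in some maximal subfield, so this determines the character.

The calculation is the same, with the same bounds, at every geometric point over $\mathbb C_p$. By quasi-compactness of $\Omega_i/T_i$ it can be checked on stalks, so it holds over every strictly totally disconnected base.
\end{proof}

Thus $[Y_n/D_n^\times]\to BD_n^\times$ has a Gysin sequence, as does each of its base changes. The Euler classes for varying $r$ define a class
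\[
e\in H^{n+2}(D_n^\times,\Z_p(\chi)).
\]
Pull $e$ back along the multiplication $D_n^\times\times p^{\Z}\to D_n^\times$, and take the slant product with the generator of $H_1(p^{\Z})$. This gives
\[
e_1\in H^{n+1}(D_n^\times,\Z_p(\chi))\simeq H^{n+1}(\G_n,\Z_p(\chi)).
\]
The central element $1+p$ acts on the coefficients by $(1+p)^{-n}$, so all cohomology with $\chi$-twisted coefficients is killed by $p^\nu$. In particular, $e_1$ is the Bockstein of some $y_1\in H^n(\G_n,\Q_p/\Z_p(\chi))$. Let $\zeta=\frac1p\log\delta_n\in H^1(\G_n,\Z_p)$. The class we are after is
\[
y=\zeta\cdot y_1\in H^{n+1}(\G_n,\Q_p/\Z_p(\chi)).
\]

We will detect $y$ on $Y_{n-1}$. A point $s\in Y_{n-1}$ is a non-split extension $0\to\cO\to\cE_s\to\cE_{n-1}\to0$, and $\cE_s$ is isomorphic to $\cE_n$ at each geometric point. This defines a $D_n^\times$-torsor on
\[
Z=[Y_{n-1}/(\Z_p^\times\times\bS_{n-1})],
\]
where $z\in\Z_p^\times$ acts by $s\mapsto zs$. As $\det\cE_s\simeq\det\cE_{n-1}$, the torsor reduces to $\bS_n$, and $\delta_n$ pulls back to the character $(z,d)\mapsto z\,\delta_{n-1}(d)$.

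By Lemma \ref{lem:sphere}, the same group acts on $H^n(Y_{n-1})$ by $z^{1-n}\delta_{n-1}(d)$. The subgroup $\mu_{p-1}\subset\Z_p^\times$ acts non-trivially on $H^0(Y_{n-1})\otimes\chi$, so only the top row of the Leray spectral sequence contributes, and
\begin{equation}\label{eq:Z}
H^q(Z,\Z/p^r(\chi))\simeq H^{q-n}(\Z_p^\times\times\bS_{n-1},\Z/p^r(z^{-n})).
\end{equation}
The same holds, without the factor $\bS_{n-1}$, for $Z_0=[Y_{n-1}/\Z_p^\times]$. On these stacks, cohomology with coefficients in $\Q_p/\Z_p(\chi)$ will mean the colimit over $r$.

\begin{lemma}\label{lem:bernoulli}
The image of $e_1$ in $H^{n+1}(Z_0,\F_p(\chi))$ is non-zero.
\end{lemma}

\begin{proof}
Let $Z_1=Z_0\times Bp^{\Z}$, which maps to $BD_n^\times$ by letting $p^{\Z}$ act through the centre. By \eqref{eq:Z}, we have $H^{n+2}(Z_0,\F_p(\chi))=0$ and
\[
H^{n+2}(Z_1,\F_p(\chi))=t\cdot H^2(\Z_p^\times\times p^{\Z},\F_p)\simeq\F_p,
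\]
where $t$ generates $H^n(Z_0,\F_p(\chi))$. So it is enough to show that $e$ is non-zero modulo $p$ on $Z_1$. By the Gysin sequence, this will follow if the above group maps to zero in the cohomology of the pulled back bundle with fibre $Y_n$.

We first describe this bundle. We have $\Ext^1(\cE_s,\cO)=\Ext^1(\cE_{n-1},\cO)/\Q_ps$. Hence its total space is $[Y^{(2)}/P]$, where $Y^{(2)}$ is the space of pointwise $\Q_p$-linearly independent pairs $(s,b)$ in $\Ext^1(\cE_{n-1},\cO)$, and $P$ is the group of transformations
\[
(s,b)\mapsto(zs,\ p^jb+us),\qquad z\in\Z_p^\times,\ j\in\Z,\ u\in\Q_p.
\]
Acting on the lines spanned by $xs+b$, this element sends $x$ to $z^{-1}(p^jx-u)$. We use this to identify $P$ with the group of affine transformations $g(x)=ax+w$ of $\Q_p$. Write $\langle a\rangle=a|a|_p$ for the unit part. Then $\chi(g)=\langle a\rangle$.

Let $\psi\colon\Q_p^\times\to\F_p^\times$ be the reduction of $\lambda\mapsto\langle\lambda\rangle^{-1}$, which is also that of $\langle\lambda\rangle^{n-1}$. By Lemma \ref{lem:sphere}, $t$ comes from a class in $H^n([Y_{n-1}/\Q_p^\times],\F_p(\psi))$. Taking linear combinations of $s$ and $b$ gives a map
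\[
[(Y^{(2)}\times\mathbb P^1(\Q_p))/P]\to[Y_{n-1}/\Q_p^\times].
\]
Pull this class back, and push it forward along the profinite set $\mathbb P^1(\Q_p)$. We get a class $\tau\in H^n([Y^{(2)}/P],\mathcal I)$, where $\mathcal I$ is the module of locally constant functions $f\colon\Q_p\to\F_p$ which agree with a multiple of $\psi$ for $|x|\gg0$. Evaluation at the line spanned by $s$ gives an exact sequence of smooth $P$-modules
\begin{equation}\label{eq:I}
0\to C_c(\Q_p,\F_p)\to\mathcal I\to\F_p(\chi)\to0,
\end{equation}
and it carries $\tau$ to the pullback of $t$.

A second extension comes from the Bernoulli distributions on $\Q_p$, defined by
\[
B_0(x+p^i\Z_p)=p^{-i},\qquad B_1(x+p^i\Z_p)=\{x/p^i\}-\tfrac12,
\]
where $\{-\}$ is the fractional part. For $g(x)=ax+w$ and $f\in C_c(\Q_p,\Z_p)$, put
\[
\beta_g(f)=B_1(gf)-\langle a\rangle B_1(f)-w|a|_pB_0(f).
\]
For $w=0$ these are the regularized Bernoulli measures of Mazur. Checking on balls, one finds that $\beta_g(f)\in\Z_p$ and that $\beta_{gg'}(f)=\beta_g(g'f)+\langle a\rangle\beta_{g'}(f)$. So the formula $g(\lambda,f)=(\langle a\rangle\lambda+\beta_g(f),gf)$ defines an extension of smooth $P$-modules
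\begin{equation}\label{eq:J}
0\to\F_p(\chi)\to\mathcal J\to C_c(\Q_p,\F_p)\to0.
\end{equation}

Let $\kappa\in H^2(P,\F_p)$ be the Yoneda product of \eqref{eq:I} and \eqref{eq:J}. Since $t$ lifts to $\tau$, we have $t\cdot\kappa=0$ on $[Y^{(2)}/P]$. As $\Q_p$ has no higher mod $p$ cohomology, $H^2(P,\F_p)=H^2(\Z_p^\times\times p^{\Z},\F_p)$. It remains to check that $\kappa\neq0$.

We evaluate $\kappa$ on the commuting dilations by $1+p$ and by $p^{-1}$. Lift the generator of $\F_p(\chi)$ to the function $f_0=\psi\cdot1_{|x|\geq1}$. It is fixed by the first dilation, while the second changes it by $-\psi\cdot1_{\Z_p^\times}$. For $0<x<p$ we have
\[
\beta_{1+p}(1_{x+p\Z_p})=-p\Big(\frac xp-\frac12\Big)\equiv-x\pmod p.
\]
Up to sign, the value of $\kappa$ is therefore $\sum_{x=1}^{p-1}x^{-1}\cdot x=-1$, which is non-zero.
\end{proof}

\begin{prop}\label{prop:class}
The image of $y$ in $\pi_{-1}\dd^{h\bS_n}$, under the map induced by $\Sigma^n\Q_p/\Z_p(\chi)\to\dd$, has order $p^\nu$.
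\end{prop}

\begin{proof}
We know that $p^\nu y=0$. By \eqref{eq:Z}, restriction gives
\[
H^n(Z,\Q_p/\Z_p(\chi))\simeq H^n(Z_0,\Q_p/\Z_p(\chi))\simeq\Z/p^\nu.
\]
The image of $y_1$ is not divisible by $p$, by Lemma \ref{lem:bernoulli}, so it is a generator. Hence the image of $y$ under
\[
H^{n+1}(Z,\Q_p/\Z_p(\chi))\to H^1(\bS_{n-1},\Q_p/\Z_p)
\]
is the product of $\frac1p\log\delta_{n-1}$ with an element of order $p^\nu$. The reduced norm is surjective, so $y$ has order $p^\nu$ on $Z$.

Suppose that a multiple $y'$ of $y$ vanishes in $\pi_{-1}\dd^{h\bS_n}$. The sheaf $\dd$ is the colimit of the fibres $\dd_r$ of multiplication by $p^r$. So, for large $r$, a lift of $y'$ to $H^{n+1}(\bS_n,\Z/p^r(\chi))$ vanishes in $\pi_{-1}\dd_r^{h\bS_n}$, and hence in $\pi_{-1}R\Gamma(Z,\dd_r)$.

By Proposition \ref{prop:disc}, the homotopy sheaves of $\dd_r$ are iterated extensions of $\F_p(\chi)$, and the top one is $\pi_n\dd_r=\Z/p^r(\chi)$. By \eqref{eq:Z}, $H^i(Z,\pi_i\dd_r)=0$ for $i<n$. These groups are the only possible sources of differentials into $H^{n+1}(Z,\pi_n\dd_r)$, so that group injects into $\pi_{-1}R\Gamma(Z,\dd_r)$. Thus $y'$ vanishes on $Z$, and so $y'=0$.
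\end{proof}

\subsection{Non-triviality}

We are ready to prove the main result.

\begin{theorem}\label{thm:main}
The group $\Pic(\Sp_{E(n)})$ contains a cyclic subgroup of order $p^\nu$ whose elements $X$ satisfy $E(n)_*X\simeq E(n)_*$ as comodules and $L_{n-1}X\simeq L_{n-1}S^0$.
\end{theorem}

\begin{proof}
Choose $r$ and $Q$ such that $y$ comes from a class in $H^{n+1}(Q,\Lambda)$ killed by $p^\nu$, which we also call $y$. By Proposition \ref{prop:twist}, it is enough to show that $X_y$ has order $p^\nu$. Let $y'$ be a multiple of $y$ such that $X_{y'}\simeq L_nS^0$. By Proposition \ref{prop:class} and Lemma \ref{lem:Theta}, it suffices to prove that $y'$ maps to zero in $\Theta$.

Consider the cosimplicial ring spectra
\[
R^\bullet_0=E(C(\bS_{n+1}^\bullet,k_0),H_{n+1})^{h\mu_{p-1}},\qquad
R^\bullet=E(C(\bS_{n+1}^\bullet,k),H_{n+1})^{h\mu_{p-1}}.
\]
By Theorem \ref{thm:BMR}(2), we have $\sigma$-equivariant maps $R_0^\bullet\to R^\bullet\to E(A^\bullet,H_n)$, with $\sigma$ acting trivially on $R_0^\bullet$. All of these rings are even, hence complex orientable, and the last ones are $E(n)$-local. Applying $d$ and sheafifying, we get $\sigma$-equivariant homomorphisms
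\[
\pi_{-1}\Tot\tau_{\geq0}d(L_nR_0^\bullet)\to\pi_{-1}\Tot\tau_{\geq0}d(L_nR^\bullet)\to\Theta.
\]
The points $c_B(y')$ define a class $c$ in the first group.

The image of $c$ in $\Theta$ is the image of $y'$. To see this, let $B=E(A,H)$ with $H$ of height $n$. Then $L_{K(n)}(B\otimes E_Q)\simeq E(A_Q,H)$, where $A\to A_Q$ is the $Q$-torsor associated with $H$. The composite
\[
\Sigma^n\Lambda\to\cD(B\otimes E_Q)\to R\Gamma(A_Q,\dd)
\]
is induced by the inclusion of $\Lambda$ into $\pi_n\dd$. It is $Q$-equivariant and natural in $(A,H)$, and the claim follows by taking fixed points.

For a ring spectrum $R$, write $\Xi(R)=\tau_{\geq1}L\,\slo(L_nR)$. There is a natural fibre sequence
\begin{equation}\label{eq:fib1}
\tau_{\geq0}d(L_nR)\to\slo(L_nR)\to\Xi(R).
\end{equation}
By Proposition \ref{prop:null}, $c$ maps to zero in $\pi_{-1}\Tot\slo(L_nR_0^\bullet)$. So $c$ is the boundary of some class $w\in\pi_0\Tot\Xi(R^\bullet_0)$. The image of $w$ in $\pi_0\Tot\Xi(R^\bullet)$ is fixed by $\sigma$.

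We now show that for $R=R^s$ the boundary map of \eqref{eq:fib1} factors through an $R$-module. Lemma \ref{lem:BK}, applied to the fibre of $\slo R\to\slo(L_nR)$, gives a natural fibre sequence
\[
M_{n+1}R\to L\,\slo R\to L\,\slo(L_nR).
\]
By Proposition \ref{prop:disc}(2), the map $\slo R\to\tau_{\geq0}L\,\slo R$ is an equivalence. We thus obtain a fibre sequence
\begin{equation}\label{eq:fib2}
\tau_{\geq0}M_{n+1}R\to\slo R\to\Xi(R).
\end{equation}
It maps to \eqref{eq:fib1} by the identity of $\Xi(R)$. The induced map on fibres factors through $\tau_{[0,n]}M_{n+1}R$, because $d(L_nR)$ is $n$-truncated by Theorem \ref{thm:AHR}.

Put $V=\pi_{-1}\Tot\tau_{[0,n]}M_{n+1}R^\bullet$. We have constructed a $\sigma$-equivariant homomorphism
\[
\varphi\colon V\to\Theta,
\]
and a $\sigma$-fixed element $v\in V$, namely the boundary of $w$ in \eqref{eq:fib2}, such that $\varphi(v)$ is the image of $y'$. The group $V$ is $p$-power torsion, say $p^jv=0$. Moreover, $R^\bullet$ is a cosimplicial algebra over the spherical Witt vectors of $k$, so $V$ is a $W(k)$-module on which $\sigma$ acts semilinearly.

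The $p^j$-torsion subgroup of $\Theta$ is finite by Lemma \ref{lem:Theta}, so some power $\sigma^m$ with $m\geq1$ acts on it trivially. Since $k$ is algebraically closed, there is an $a\in W(k)$ with $\sigma^m(a)=a+1$. Then $v=\sigma^m(av)-av$, and $\varphi(av)$ is killed by $p^j$. We conclude that
\[
\varphi(v)=\sigma^m\varphi(av)-\varphi(av)=0,
\]
as required.
\end{proof}

\begin{rem}\label{rem:limits}
The subgroup we construct need not be the whole exotic group. At $p=3$ and $n=2$ it accounts for one of the two copies of $\Z/3$ found in \cite{GHMR}. Our argument detects $X_y$ through its gluing to height $n+1$, and we do not claim that $L_{K(n)}X_y$ is non-trivial.

Both hypotheses enter through the action of $\mu_{p-1}$. If $p-1$ does not divide $n$, this central subgroup acts non-trivially on $\chi$, so the twisted cohomology vanishes and the construction gives nothing. If $p=2$, it is the trivial group, and the proofs of Proposition \ref{prop:disc}(2) and of \eqref{eq:Z} break down. We prove nothing in either case.
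\end{rem}

\end{document}
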